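\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Oloc}{\mathcal{O}_{\mathrm{loc}}}
\newcommand{\Oval}{\mathcal{O}_{\mathrm{val}}}
\newcommand{\Ovar}{\mathcal{O}_{\mathrm{var}}}
\newcommand{\Onorm}{\mathcal{O}_{\mathrm{norm}}}
\newcommand{\Ocoeff}{\mathcal{O}_{\mathrm{coeff}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\title{Time-dependent Hamiltonian simulation\\ with optimal $L^1$- and $L^2$-norm scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
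The cost of simulating a time-dependent Hamiltonian ought to reflect its average strength more than its peak strength. We determine how far this is true for $d$-sparse Hamiltonians. Our algorithm reaches accuracy $\epsilon$ with $O(\sqrt d\,\lambda+\sqrt{d\mu r}+r)$ queries, where $\lambda$ measures the largest Euclidean norm of a column, $\mu$ measures the largest entry, and $r=1+\log(1/\epsilon)/\log(e+\mu\log(1/\epsilon)/\lambda^2)$. If the time profiles of these two norms are known, $\lambda$ and $\mu$ are their $L^1$ norms. This closes the gap between the best previous upper and lower bounds for time-dependent sparse simulation. If the profiles are unknown, the same bound holds with an $L^2$ norm for $\lambda$ and an $L^\infty$ norm for $\mu$, which improves on previous bounds by up to a square root. Both bounds are optimal jointly in all parameters. In particular, $L^1$-norm scaling is impossible without advance information about the profile. The main new technique encodes each matrix element in a shifted Fej\'er kernel whose degree is proportional to the size of that element. The gate cost per query is linear in the number of qubits, up to logarithmic factors.
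\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Hamiltonian simulation is a basic task for quantum computers, both as a way to study physical systems \cite{Llo96} and as a component of other algorithms. A standard setting for it is that of a $d$-sparse Hamiltonian whose entries are supplied by oracles \cite{AT03}. For a time-independent $H$, a sequence of works \cite{BCCKS14,BCK15,LC17} found the optimal query complexity as a function of $d\norm{H}_{\max}t$ and the error $\epsilon$. Low \cite{Low19} then showed that, up to subpolynomial factors, $d\norm{H}_{\max}$ can be replaced by the smaller quantity $\sqrt d\norm{H}_{1\to2}$, where $\norm{H}_{1\to2}$ is the largest Euclidean norm of a column.

Control pulses, adiabatic sweeps and collisions are described by Hamiltonians $H(\tau)$ that change over the interval $0\le\tau\le t$. Algorithms based on the Dyson series \cite{LW18,KSB19} simulate them at a cost set by the peak value of the norm. Berry, Childs, Su, Wang, and Wiebe \cite{BCSWW20} replaced the peak by an integral. With $\mu=\int_0^t\mathrm{d}\tau\norm{H(\tau)}_{\max}$, their rescaled Dyson-series algorithm makes
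\begin{equation}
\label{eq:source}
O\bigg(d\mu\,\frac{\log(d\mu/\epsilon)}{\log\log(d\mu/\epsilon)}\bigg)
\end{equation}
queries. This $L^1$-norm scaling requires the \emph{profile} of the Hamiltonian, meaning a bound on its norm as a function of time, to be available through two extra oracles.

Recent work has improved \eqref{eq:source} considerably. Chen, Gao, Wang, and Zhou \cite{CGWZ26} used transducers \cite{BJY24} to make the dependence on time and precision additive, and a gate-efficient version followed \cite{CGJ26}. Low \cite{Low26}, Li and Wang \cite{LiWang26}, and Berry, Rawat, Simon, and Low \cite{BRSL26} removed the subpolynomial factors from the $\sqrt d$ scaling. The sharpest results we know are those of \cite{BRSL26}. For a time-independent Hamiltonian with $t\norm{H}_{\max}\le\mu$ and $t\norm{H}_{1\to2}\le\lambda$, they prove matching upper and lower bounds of order
\begin{equation}
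\label{eq:main}
\sqrt d\,\lambda+\sqrt{d\mu r}+r,\qquad
r:=1+\frac{\log(1/\epsilon)}{\log\big(e+\mu\log(1/\epsilon)/\lambda^2\big)}.
\end{equation}
(We include the $1$ to cover very weak Hamiltonians.) For a time-dependent Hamiltonian with $t\norm{H(\tau)}_{1\to2}\le\lambda$ at all times, they obtain the weaker upper bound
\begin{equation}
\label{eq:brsl}
O\bigg(\sqrt d\,\lambda+\sqrt{d\lambda\log(1/\epsilon)}+\frac{\log(1/\epsilon)}{\log\big(e+\log(1/\epsilon)/(d\lambda)\big)}\bigg).
\end{equation}

Two questions remain. The first is whether time dependence is really responsible for the gap between \eqref{eq:main} and \eqref{eq:brsl}. The second concerns the profile. The bounds above use the peak norm unless the profile is supplied, so one may ask what can be gained from a small average norm when we do not know \emph{when} the Hamiltonian is strong.

We answer both questions. Given the profiles, we achieve \eqref{eq:main} for time-dependent Hamiltonians, with $\mu$ and $\lambda$ equal to $L^1$ norms. The gain over \eqref{eq:brsl} is logarithmic, and it is all that the lower bound allows. For example, let $\mu=\lambda=1$. If $\log(1/\epsilon)\le d$, the cost drops by a factor of order $\sqrt{\log\log(1/\epsilon)}$. If $\log(1/\epsilon)=d\log d$, it drops from order $d\log d/\log\log d$ to order $d$.

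Without the profiles, we still achieve \eqref{eq:main}, now with
\begin{equation}
\lambda^2=t\int_0^t\mathrm{d}\tau\norm{H(\tau)}_{1\to2}^2,\qquad
\mu=t\max_\tau\norm{H(\tau)}_{\max}.
\end{equation}
Here the gain is polynomial. If the Hamiltonian acts only on an unknown subset that fills a fraction $\gamma$ of the interval, the leading term shrinks by a factor $\sqrt\gamma$. We prove that this bound is also optimal. It follows that, at fixed accuracy and without a profile, a cost linear in the $L^q$ norm is possible exactly when $q\ge2$. Root-mean-square costs are familiar from variable-time search \cite{Amb10} and mean estimation \cite{KO23}, but we are not aware of an earlier result of this kind for Hamiltonians with an unknown profile.

Section~\ref{sec:prelim} fixes the notation and input models. Section~\ref{sec:fejer} presents the algorithm for unknown profiles. Its outer structure comes from earlier work: the sharing of queries among all time steps is from \cite{BJY24,CGWZ26}, the lifting of a sparse matrix and its second-moment bound are from \cite{Low26,LiWang26,BRSL26}, and generating functions read out with two clock states appear in \cite{Low26,LiWang26}. The sparse constructions in those papers encode each entry by a Cayley transform. The resulting generating function has singularities close to the point where it is evaluated. We encode each entry by a polynomial, built from a Fej\'er kernel of degree proportional to the entry. The generating function is then entire, and its growth can be bounded separately at each time step. This gives the optimal precision dependence for noncommuting Hamiltonians, and the same estimate gives the average over time.

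In Section~\ref{sec:rescale} we combine this algorithm with the rescaling principle of \cite{BCSWW20} to obtain $L^1$-norm scaling. The lower bounds are proved in Section~\ref{sec:lower}. Section~\ref{sec:scatter} applies the results to collisions at unknown times, and Section~\ref{sec:discussion} lists limitations and open problems.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Time-dependent evolution}

Let $H(\tau)$, $0\le\tau\le t$, be a Hamiltonian on $n$ qubits, and let $U_H:=\exp_{\mathcal T}\big({-}i\int_0^t\mathrm{d}\tau\,H(\tau)\big)$ be its time-ordered evolution. We assume that $H$ is Lipschitz continuous with a known constant, which will affect only the gate count. Writing $\norm{\cdot}$ for the spectral norm, we have the standard bound \cite[Lemma 1]{BCSWW20}
\begin{equation}
\label{eq:duhamel}
\norm{U_H-U_G}\le\int_0^t\mathrm{d}\tau\norm{H(\tau)-G(\tau)}.
\end{equation}
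A circuit $\mathcal C$ simulates $H$ with accuracy $\epsilon\in(0,1/2]$ if $\norm{\mathcal C(\ket0\otimes I)-\ket0\otimes U_H}\le\epsilon$. Discarding the ancillas then gives a channel within $2\epsilon$ of the ideal one in diamond norm. Our lower bounds use only this weaker property.

\subsection{Notation for norms and power series}
\label{sec:norms}

For a matrix $A$, let $\norm{A}_{\max}:=\max_{j,k}|A_{jk}|$ and $\norm{A}_{1\to2}:=\max_j\norm{A\ket j}$. A $d$-sparse Hermitian matrix satisfies
\begin{equation}
\label{eq:chain}
\norm{A}_{\max}\le\norm{A}_{1\to2}\le\norm{A}\le\sqrt d\norm{A}_{1\to2}\le d\norm{A}_{\max}.
\end{equation}
As in \cite{BCSWW20}, a second subscript denotes an $L^q$ norm in time. For instance,
\begin{equation}
\norm{H}_{\max,\infty}=\max_\tau\norm{H(\tau)}_{\max},\qquad
\norm{H}_{1\to2,2}=\bigg(\int_0^t\mathrm{d}\tau\norm{H(\tau)}_{1\to2}^2\bigg)^{1/2}.
\end{equation}
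We write $\re X:=(X+X^\dagger)/2$. If $-\re X\preceq cI$, then $\norm{e^{-X}}\le e^c$. If $\re X\succeq0$, then $(I+X)^{-1}$ and $(I+X)^{-1}(I-X)$ exist and have norm at most $1$.

Let $S:=\sum_{c=0}^{K-2}\ket{c+1}\bra c$ be the shift on $\mathbb C^K$. For an entire matrix-valued function $F(z)=\sum_\ell F_\ell z^\ell$, define the block Toeplitz matrix $F(S):=\sum_{\ell<K}S^\ell\otimes F_\ell$. Because $S^K=0$, the map $F\mapsto F(S)$ respects products and exponentials. If we identify a vector $(\psi_c)_{c<K}$ with the polynomial $\sum_c\psi_cz^c$, then $F(S)$ is a compression of multiplication by $F$ on the unit circle. Hence
\begin{equation}
\label{eq:toeplitz}
\norm{F(S)}\le\max_{|z|=1}\norm{F(z)},
\end{equation}
and $\re F(S)\succeq0$ whenever $\re F(z)\succeq0$ on the unit circle.

\subsection{Input models}

We use the two models of \cite{BCSWW20}. In the sparse matrix (SM) model, the oracles are
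\begin{equation}
\Oloc\ket{j,s}=\ket{j,\mathrm{col}(j,s)},\qquad
\Oval\ket{\tau,j,k,v}=\ket{\tau,j,k,v\oplus H_{jk}(\tau)}.
\end{equation}
Here $\mathrm{col}(j,\cdot)$ is a permutation whose first $d$ values include every column in which row $j$ is ever nonzero. A listed entry may be zero.

In the linear-combination-of-unitaries (LCU) model, $H(\tau)=\sum_{l=1}^L\alpha_l(\tau)H_l$, where each $H_l$ is a Hermitian unitary and the coefficients are nonnegative and Lipschitz continuous. An oracle $\Ocoeff$ computes $\alpha_l(\tau)$. Each controlled $H_l$ costs $g_c$ gates, so $\textsc{Select}:=\sum_l\ket l\bra l\otimes H_l$ costs $\widetilde O(Lg_c)$ gates.

Inverse and controlled queries are allowed. The oracles return as many bits as we request, and rounding preserves Hermiticity and zero entries. The notation $\widetilde O$ hides factors polynomial in the word length and in the logarithms of the problem parameters, including $1/\epsilon$ and Lipschitz constants. Query complexity refers to the worst case over the number of qubits and the Lipschitz constant.

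\subsection{Simulation algorithms with integrated-norm scaling}

For $T>0$, let $\kappa(T,\epsilon)$ be the least integer $\kappa\ge eT$ such that $(T/\kappa)^\kappa\le\epsilon$. By \cite[Lemma 59]{GSLW19}, which estimates the solution of $(T/x)^x=\epsilon$,
\begin{equation}
\label{eq:kappa}
\kappa(T,\epsilon)=\Theta\bigg(1+T+\frac{\log(1/\epsilon)}{\log(e+\log(1/\epsilon)/T)}\bigg).
\end{equation}
We state our results in terms of
\begin{equation}
Q(d,\mu,\lambda,\epsilon):=\sqrt{d\mu\kappa}+\kappa,\qquad\kappa=\kappa(\lambda^2/\mu,\epsilon).
\end{equation}
By \eqref{eq:kappa}, multiplying $\mu$, $\lambda$, or $\log(1/\epsilon)$ by a constant changes $Q$ by at most a constant factor. In view of \eqref{eq:chain} we can always arrange that $\lambda\le\sqrt d\,\mu$, and then $Q$ has the same order as \eqref{eq:main}. Table~\ref{tab:compare} compares our bounds with earlier ones.

\begin{table}[t]
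\centering\footnotesize
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l||l|l}
Algorithm & Norm parameters & Order of query complexity\\
\hline\hline
Constant $H$ \cite{Low26,LiWang26} & $\mu=t\norm{H}_{\max}$, $\lambda=t\norm{H}_{1\to2}$ & $\sqrt d\lambda+\sqrt{d\mu\log(1/\epsilon)}+\log(1/\epsilon)$\\
Constant $H$ \cite{BRSL26} & $\mu=t\norm{H}_{\max}$, $\lambda=t\norm{H}_{1\to2}$ & $\sqrt d\lambda+\sqrt{d\mu r}+r$\\
\hline
Rescaled Dyson$^*$ \cite{BCSWW20} & $\mu=\norm{H}_{\max,1}$ & Eq.~\eqref{eq:source}\\
Transducer \cite{CGWZ26,CGJ26} & $\mu=t\norm{H}_{\max,\infty}$ & $\kappa(d\mu,\epsilon)$\\
Cayley transducer \cite{BRSL26} & $\lambda=t\norm{H}_{1\to2,\infty}$ & Eq.~\eqref{eq:brsl}\\
\hline
Theorem~\ref{thm:l2} & $\mu=t\norm{H}_{\max,\infty}$, $\lambda=\sqrt t\norm{H}_{1\to2,2}$ & $\sqrt d\lambda+\sqrt{d\mu r}+r$\\
Theorem~\ref{thm:l1}$^*$ & $\mu=\norm{H}_{\max,1}$, $\lambda=\norm{H}_{1\to2,1}$ & $\sqrt d\lambda+\sqrt{d\mu r}+r$
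\end{tabular}
\caption{Query bounds in the SM model: earlier time-independent algorithms (top), earlier time-dependent algorithms (middle), and this paper (bottom). The quantity $r$ is defined in \eqref{eq:main}. A star marks algorithms that need a profile. Given a profile, the two transducer algorithms can also be rescaled. This replaces their norm parameters by $L^1$ norms and leaves the form of their bounds unchanged.}
\label{tab:compare}
\end{table}

\section{Fej\'er-kernel algorithm}
\label{sec:fejer}

This section gives an algorithm that needs only two numbers describing the size of the Hamiltonian.

\begin{theorem}[Fej\'er-kernel algorithm with $L^2$-norm scaling (SM)]
\label{thm:l2}
Let $H(\tau)$, $0\le\tau\le t$, be a $d$-sparse Hamiltonian on $n$ qubits. Suppose we know positive numbers
\begin{equation}
\mu\ge t\norm{H}_{\max,\infty},\qquad\lambda\ge\sqrt t\norm{H}_{1\to2,2},
\end{equation}
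and let $Q=Q(d,\mu,\lambda,\epsilon)$. Then $O(Q)$ queries to $\Oloc$ and $\Oval$, together with $\widetilde O(Qn)$ further gates, suffice to simulate $H$ with accuracy $\epsilon$.
\end{theorem}

We first treat a discrete problem. Let $M$ be a power of two, and let $H_0,\dots,H_{M-1}$ be $d$-sparse Hermitian matrices with
\begin{equation}
\label{eq:promise}
\max_u\norm{H_u}_{\max}\le\mu,\qquad\frac1M\sum_{u=0}^{M-1}\norm{H_u}_{1\to2}^2\le\lambda^2.
\end{equation}
The target is $U:=e^{-iH_{M-1}/M}\cdots e^{-iH_0/M}$. We use the parameters
\begin{equation}
\label{eq:params}
T:=\frac{\lambda^2}{\mu},\quad
\kappa:=\kappa(T,\epsilon),\quad
b:=\Big\lceil\sqrt{d\mu/\kappa}\,\Big\rceil,\quad
\Gamma:=b\kappa,\quad
\rho:=\Big(\frac\kappa T\Big)^{\frac1{16b}},
\end{equation}
none of which depends on $M$. They satisfy $\rho>1$ and
\begin{equation}
\label{eq:facts}
1\le\Gamma\le Q,\qquad d\mu\le b^2\kappa,\qquad
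\rho^{-16\Gamma}=(T/\kappa)^\kappa\le\min\{\epsilon,e^{-\kappa}\}.
\end{equation}

In Section~\ref{sec:encoding} we define an entire function $F$ with $F(1)=U$. In Section~\ref{sec:recover} we show that $U$ can be read off from the Toeplitz matrix $F(S)$ with $K=O(\Gamma)$. In Section~\ref{sec:circuit} we implement that matrix with $O(K)$ queries.

\subsection{A polynomial encoding of matrix elements}
\label{sec:encoding}

We represent a real number $a$ by a polynomial that equals $1$ at $z=0$, equals $ia$ at $z=1$, and has nonnegative real part on the unit circle. The first and last properties will allow a unitary implementation. Let
\begin{equation}
f_m(z):=1+2\sum_{\ell=1}^{m-1}\Big(1-\frac\ell m\Big)z^\ell.
\end{equation}
On the unit circle, $\re f_m(z)=\frac1m\big|\sum_{\ell<m}z^\ell\big|^2\ge0$ is the Fej\'er kernel.

Given $a$, let $m=m(a)$ be the least power of two that is at least $4\max\{1,|a|\}$, and let $p=p(a):=|a|\tan(\pi/m)$. Since $\tan x\le4x/\pi$ on $[0,\pi/4]$,
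\begin{equation}
\label{eq:mp}
m\le8\max\{1,|a|\},\qquad0\le p\le4|a|/m\le1.
\end{equation}
The encoding of $a$ is
\begin{equation}
\zeta_a(z):=(1-p)(1-z)+p\,f_m(\omega z),\qquad\omega:=e^{2\pi i\sgn(a)/m}.
\end{equation}

\begin{lemma}[Fej\'er encoding]
\label{lem:encoding}
For every real $a$ we have $\zeta_a(1)=ia$. Moreover, for $|z|\ge1$,
\begin{align}
-\re\zeta_a(z)&\le(|z|-1)+4|a|\big(|z|^m-1\big),\label{eq:enc1}\\
|\zeta_a(z)-(1-z)|&\le4|a|\,|z|^m.\label{eq:enc2}
\end{align}
\end{lemma}
\begin{proof}
If $a=0$, then $\zeta_a(z)=1-z$ and the claims are clear. Otherwise $\omega$ is an $m$th root of unity other than $1$, so $\sum_{\ell<m}\omega^\ell=0$ and $\sum_{\ell<m}\ell\omega^\ell=m/(\omega-1)$. Therefore
\begin{equation}
f_m(\omega)=-1-\frac2{\omega-1}=\frac{1+\omega}{1-\omega}=i\sgn(a)\cot\frac\pi m,
\end{equation}
which gives $\zeta_a(1)=ia$.

The nonconstant coefficients of $f_m$ are positive and sum to $m-1$. Comparing $z$ with the point $z/|z|$ of the unit circle, where the real part is nonnegative, we find
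\begin{equation}
-\re f_m(\omega z)\le\big|f_m(\omega z)-f_m(\omega z/|z|)\big|\le m\big(|z|^m-1\big).
\end{equation}
Together with $-\re(1-z)\le|z|-1$ and $pm\le4|a|$, this proves \eqref{eq:enc1}. Finally, $\zeta_a(z)-(1-z)=p\,(f_m(\omega z)-1+z)$ has modulus at most $pm|z|^m$, which proves \eqref{eq:enc2}.
\end{proof}

To encode all entries at once, we lift $H_u$ to the space of index pairs, as in \cite{Low26,LiWang26,BRSL26}. Define an isometry $J$ and Hermitian matrices $A_u$ by
\begin{equation}
J\ket j:=\frac1{\sqrt d}\sum_{s=1}^d\ket{j,\mathrm{col}(j,s)},\qquad
A_u:=\frac d\Gamma\sum_{j,k}(H_u)_{jk}\ket{j,k}\bra{k,j}.
\end{equation}
The matrix $|A_u|$ is diagonal, with entry $d|(H_u)_{jk}|/\Gamma$ at $\ket{j,k}$. Hence $J^\dagger A_u^2J$ is diagonal with entries $d\sum_k|(H_u)_{jk}|^2/\Gamma^2$, and $\norm{A_uJ}=\sqrt d\norm{H_u}_{1\to2}/\Gamma$. Every nonzero entry is listed in both its row and its column. Using this, \eqref{eq:promise}, and \eqref{eq:facts}, we obtain
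\begin{equation}
\label{eq:lift}
J^\dagger A_uJ=\frac{H_u}\Gamma,\qquad
\norm{A_u}\le\frac{d\mu}\Gamma\le b,\qquad
\frac1M\sum_u\norm{A_uJ}^2\le\frac{d\mu T}{\Gamma^2}\le\frac T\kappa.
\end{equation}

Let $A_u=\sum_aa\,\Pi_{u,a}$ be the spectral decomposition, and define
\begin{equation}
Z_u(z):=\sum_a\zeta_a(z)\,J^\dagger\Pi_{u,a}J,\qquad
F(z):=e^{-\frac\Gamma MZ_{M-1}(z)}\cdots e^{-\frac\Gamma MZ_0(z)}.
\end{equation}
Each $Z_u$ is a polynomial, so $F$ is entire. Lemma~\ref{lem:encoding} and \eqref{eq:lift} give $Z_u(1)=iH_u/\Gamma$, and thus $F(1)=U$.

\subsection{Recovering the evolution from Taylor coefficients}
\label{sec:recover}

Even when every $H_u$ vanishes, $F(z)=e^{\Gamma(z-1)}$ is not constant. This known factor is harmless when $\rho$ is close to $1$, but it must be divided out when $\rho$ is large. We therefore write
\begin{equation}
F=g\,\Phi,\qquad
g(z):=\begin{cases}1&\text{if }\rho\le2,\\ e^{\Gamma(z-1)}&\text{if }\rho>2.\end{cases}
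\end{equation}

\begin{lemma}[Growth of the generating function]
\label{lem:growth}
For $|z|=\rho$, we have $\norm{\Phi(z)}\le\rho^{256\Gamma}$.
\end{lemma}
\begin{proof}
Let $a$ be an eigenvalue of $A_u$. Then $m(a)\le8b$ by \eqref{eq:mp} and \eqref{eq:lift}. The function $x\mapsto\rho^x-1$ is convex and vanishes at $0$, so
\begin{equation}
h(a):=4|a|\big(\rho^{m(a)}-1\big)\le4|a|\,\frac{m(a)}{8b}\,\rho^{8b}\le\frac4b\sqrt{\frac\kappa T}\,\big(|a|+a^2\big).
\end{equation}
Set $h_u:=\norm{J^\dagger h(A_u)J}$. We have $\norm{J^\dagger|A_u|J}\le\norm{A_uJ}$ and $\norm{J^\dagger A_u^2J}=\norm{A_uJ}^2$. By \eqref{eq:lift}, the Cauchy--Schwarz inequality, and $T\le\kappa$, each of these two quantities has average at most $\sqrt{T/\kappa}$ over $u$. Consequently,
\begin{equation}
\label{eq:budget}
\frac\Gamma M\sum_uh_u\le\Gamma\cdot\frac4b\sqrt{\frac\kappa T}\cdot2\sqrt{\frac T\kappa}=8\kappa.
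\end{equation}
We also recall from \eqref{eq:facts} that $e^\kappa\le\rho^{16\Gamma}$.

Suppose first that $\rho\le2$. The matrices $J^\dagger\Pi_{u,a}J$ are positive semidefinite and sum to $I$, so \eqref{eq:enc1} gives $-\re Z_u(z)\preceq(\rho-1+h_u)I$. Bounding each factor of $F$ separately and using $\rho-1\le2\ln\rho$, we get
\begin{equation}
\norm{\Phi(z)}=\norm{F(z)}\le e^{\Gamma(\rho-1)+8\kappa}\le\rho^{130\Gamma}.
\end{equation}

Now suppose that $\rho>2$. Then $\Phi(z)$ is the ordered product of the exponentials of $-\frac\Gamma M\big(Z_u(z)-(1-z)I\big)$. Since $\rho^m\le2(\rho^m-1)$, inequality \eqref{eq:enc2} gives $-\re\big(Z_u(z)-(1-z)I\big)\preceq2h_uI$. Hence $\norm{\Phi(z)}\le e^{16\kappa}\le\rho^{256\Gamma}$.
\end{proof}

The column norms enter this proof only through the sum \eqref{eq:budget}. This is why the algorithm does not need to know at which times they are large.

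We next turn the growth bound into an approximation of $F(1)$. The first step is a classical Poisson-kernel argument (compare \cite{Bab58}). The second cancels the effect of $g$ with a correction of small norm, in the spirit of \cite{BN16}.

\begin{lemma}[Clock vectors]
\label{lem:clock}
Let $N:=272\Gamma$ and $K:=3N$. There are vectors $x,y\in\mathbb R^K$, depending only on the parameters \eqref{eq:params}, such that
\begin{equation}
\norm x\norm y\le2,\qquad\norm{\bra yF(S)\ket x-U}\le3\epsilon.
\end{equation}
\end{lemma}
\begin{proof}
The Poisson kernel $\mathcal P(\phi):=\sum_{\ell\in\mathbb Z}\rho^{-|\ell|}e^{i\ell\phi}$ is nonnegative and has mean $1$. Define the entire function
\begin{equation}
R(z):=\rho^{-N}\int_0^{2\pi}\frac{\mathrm{d}\phi}{2\pi}\,\mathcal P(\phi)\,e^{-iN\phi}\,\Phi(\rho e^{i\phi}z)
=\sum_{\ell\ge0}\rho^{\ell-N-|\ell-N|}\,\Phi_\ell z^\ell.
\end{equation}
Its coefficients agree with those of $\Phi$ for $\ell\ge N$, so $P:=\Phi-R$ is a polynomial of degree less than $N$. On the unit circle, Lemma~\ref{lem:growth} and \eqref{eq:facts} give $\norm{R(z)}\le\rho^{256\Gamma-N}\le\epsilon$.

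Let $\ket x:=\frac1N\sum_{c<N}\ket c$, which has norm $N^{-1/2}$. We claim that there is a real vector $y$ with
\begin{equation}
\label{eq:y}
\norm y\le2\sqrt N,\qquad\bra yg(S)\ket c=1\quad\text{for }0\le c<2N.
\end{equation}
If $g=1$, the all-ones vector $\mathbf 1\in\mathbb R^K$ will do. Otherwise the Taylor coefficients $g_\ell=e^{-\Gamma}\Gamma^\ell/\ell!$ are nonnegative and sum to $1$. For $c<2N$ we then have $\bra{\mathbf 1}g(S)\ket c=1-\delta_c$, where
\begin{equation}
0\le\delta_c=\sum_{\ell\ge K-c}g_\ell\le2^{-N}g(2)=2^{-N}e^\Gamma.
\end{equation}
Set
\begin{equation}
\bra y:=\bra{\mathbf 1}+\sum_{c<2N}\delta_c\bra c\,g(S)^{-1}.
\end{equation}
The equalities in \eqref{eq:y} hold by construction. By \eqref{eq:toeplitz}, $\norm{g(S)^{-1}}\le e^{2\Gamma}$, so $\norm y\le\sqrt{3N}+\sqrt{2N}\,2^{-N}e^{3\Gamma}\le2\sqrt N$. This proves the claim.

For $\ell<N$, the vector $S^\ell\ket x$ is supported on $c<2N$ and its entries sum to $1$. Thus $\bra yg(S)S^\ell\ket x=1$, and so $\bra y(gP)(S)\ket x=P(1)$. Since $F=gP+gR$ and $U=P(1)+R(1)$,
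\begin{equation}
\bra yF(S)\ket x-U=\bra y(gR)(S)\ket x-R(1).
\end{equation}
We have $|g|\le1$ on the unit circle, so \eqref{eq:toeplitz} bounds the norm of the right-hand side by $2\epsilon+\epsilon$.
\end{proof}

\subsection{A circuit for the Toeplitz matrix}
\label{sec:circuit}

We first realize the Taylor coefficients of $Z_u$ as moments of a unitary that is cheap to apply.

\begin{lemma}[Unitary realization of the encoding]
\label{lem:moments}
There are unitaries $V_u$ on the system and an ancilla register of $O(n+\log K)$ qubits such that
\begin{equation}
\label{eq:moments}
Z_u(S)=I+2\sum_{\ell=1}^{K-1}S^\ell\otimes\bra0V_u^\ell\ket0,
\end{equation}
where $\ket0$ is the zero state of the ancilla. The operation $\sum_u\ket u\bra u\otimes V_u$ costs $O(1)$ queries and $\widetilde O(n)$ gates.
\end{lemma}
\begin{proof}
Write $A_u=\Sigma_u|A_u|$, where $\Sigma_u$ maps $\ket{k,j}$ to $\ket{j,k}$ times the phase of $(H_u)_{jk}$, and the phase of $0$ is taken to be $1$. Then $\Sigma_u$ is a Hermitian unitary that commutes with $|A_u|$.

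The ancilla consists of the second index register, a flag qubit, and a counter of dimension at least $K+8b$. Let $X$ increment the counter cyclically, and let $\ket{+_m}$ be the uniform superposition of its first $m$ states. For $m\le8b$ and $0\le\ell<K$ the counter does not wrap around, so
\begin{equation}
\bra{+_m}X^\ell\ket{+_m}=\max\{0,1-\ell/m\}.
\end{equation}
The following state of the flag and counter depends only on $|a|$:
\begin{equation}
\ket{v_a}:=\sqrt{1-p(a)}\,\ket0\ket{+_2}+\sqrt{p(a)}\,\ket1\ket{+_{m(a)}}.
\end{equation}
Let $P_u$ be a circuit that, starting from a zero ancilla, applies $J$ and then prepares $\ket{v_a}$ with $|a|=d|(H_u)_{jk}|/\Gamma$, controlled on $\ket{j,k}$. Thus $P_u\ket0=\sum_a\Pi_{u,a}J\otimes\ket{v_a}$. Define
\begin{equation}
W_u:=\Big({-I}\otimes\ket0\bra0+e^{2\pi i\Sigma_u/m(|A_u|)}\otimes\ket1\bra1\Big)\otimes X,\qquad
V_u:=P_u^\dagger W_uP_u.
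\end{equation}
For $a\ne0$, the operator $\Sigma_u$ equals $\sgn(a)$ on the range of $\Pi_{u,a}$. For $a=0$, the flag is $0$. Hence, for $1\le\ell<K$,
\begin{equation}
\bra0V_u^\ell\ket0=\sum_aJ^\dagger\Pi_{u,a}J\,\Big[(1-p)(-1)^\ell\max\{0,1-\tfrac\ell2\}+p\,\omega^\ell\max\{0,1-\tfrac\ell m\}\Big].
\end{equation}
The bracket is half the coefficient of $z^\ell$ in $\zeta_a$. Since $\zeta_a(0)=1$, this proves \eqref{eq:moments}.

To apply $P_u$, we prepare a uniform superposition over $d$ list positions and call $\Oloc$. We then query the entry, compute $m$ and $p$, apply one controlled rotation and $O(\log K)$ controlled Hadamard gates, and uncompute. The value of $m$ is found by exact comparisons of $d^2|(H_u)_{jk}|^2$ with $\Gamma^2$ times powers of $4$.

The operator $\Sigma_u$ is a swap followed by a computed phase. To apply its exponential, we write the eigenvalue of $\Sigma_u$ into a qubit using one controlled $\Sigma_u$, apply the phase $e^{\pm2\pi i/m}$, and erase the qubit. The erasure succeeds because $m(|A_u|)$ commutes with $\Sigma_u$. Each of these steps takes $O(1)$ queries and $\widetilde O(n)$ gates.
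\end{proof}

The next circuit is the transducer construction of \cite{BJY24,CGWZ26} in the Toeplitz form of \cite{Low26}. We verify its action directly.

\begin{lemma}[Implementation of the Toeplitz matrix]
\label{lem:circuit}
There is a circuit with $O(K)$ queries and $\widetilde O(Kn)$ gates that block-encodes a matrix $C$ with $\norm{C-F(S)}\le36b^2\Gamma^2/M$.
\end{lemma}
\begin{proof}
Add a register with $K+M$ orthogonal states: \emph{clock modes} labeled by $c<K$ and \emph{time modes} labeled by $u<M$. Let $\beta:=\Gamma/(2M)$, and define $\theta\in(0,\pi)$ by $\tan(\theta/2)=\sqrt\beta$. Let $G_{c,u}$ rotate clock mode $c$ toward time mode $u$ by the angle $\theta$, conditioned on the ancilla of Lemma~\ref{lem:moments} being $\ket0$. The circuit has rounds $c=0,\dots,K-1$. Round $c$ applies $G_{c,M-1}\cdots G_{c,0}$ and then applies $V_u$ in every time mode $u$, doing nothing in the clock modes.

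The rotations make no queries, and their product takes $\widetilde O(n)$ gates by Appendix~\ref{app:dyadic}. With Lemma~\ref{lem:moments}, this gives the stated cost.

Start with a state supported on the clock modes and with zero ancilla. In the clock modes the ancilla remains zero throughout. Fix $u$. Let $\psi_c$ and $\psi_c'$ be the system vectors in clock mode $c$ just before and just after $G_{c,u}$. Let $\phi_c$ be the vector in time mode $u$ just before $G_{c,u}$, and put $\eta_c:=\bra0\phi_c$. Then $\phi_0=0$ and
\begin{equation}
\begin{aligned}
\psi_c'&=\cos\theta\,\psi_c-\sin\theta\,\eta_c,\\
\phi_{c+1}&=V_u\big(\phi_c+\ket0\chi_c\big),\qquad\text{where }\chi_c:=\sin\theta\,\psi_c-(1-\cos\theta)\,\eta_c.
\end{aligned}
\end{equation}
Solving the recursion gives $\eta_c=\sum_{\ell=1}^c\bra0V_u^\ell\ket0\,\chi_{c-\ell}$. Collecting the components into vectors indexed by $c$, we see from \eqref{eq:moments} that $\chi+2\eta=Z_u(S)\chi$. The half-angle identities give
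\begin{equation}
\chi=\sqrt\beta\,(\psi+\psi'),\qquad\psi-\psi'=\sqrt\beta\,(\chi+2\eta).
\end{equation}
Therefore $\psi-\psi'=Y_u(\psi+\psi')$, where $Y_u:=\beta Z_u(S)$.

On the unit circle, Lemma~\ref{lem:encoding} gives $\re\zeta_a\ge0$ and $|\zeta_a|\le2+4b\le6b$ for every eigenvalue $a$ of $A_u$. By Section~\ref{sec:norms}, it follows that $\re Y_u\succeq0$ and $\norm{Y_u}\le6b\beta$. In particular $\psi'=C_u\psi$, where $C_u:=(I+Y_u)^{-1}(I-Y_u)$. The output $\psi'$ for $u$ is the input $\psi$ for $u+1$, so the block of the circuit on the clock modes is $C=C_{M-1}\cdots C_0$.

On the other hand, $F(S)=e^{-2Y_{M-1}}\cdots e^{-2Y_0}$. Both $C_u$ and $e^{-2Y_u}$ are contractions within $2\norm{Y_u}^2$ of $I-2Y_u$. For $C_u$ this follows from $C_u-(I-2Y_u)=2(I+Y_u)^{-1}Y_u^2$, and for the exponential it follows from Taylor's theorem with integral remainder. Telescoping gives
\begin{equation}
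\norm{C-F(S)}\le4M(6b\beta)^2=36b^2\Gamma^2/M,
\end{equation}
as required.
\end{proof}

\subsection{Complexity of the Fej\'er-kernel algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:l2}]
Replacing $H(\tau)$ by $tH(t\tau)$, we may take $t=1$. It is enough to reach accuracy $O(\sqrt\epsilon)$, because replacing $\epsilon$ by a small constant times $\epsilon^2$ changes $Q$ by only a constant factor. If $\min\{\mu,\lambda\}\le\epsilon/d$, the identity circuit suffices by \eqref{eq:duhamel} and \eqref{eq:chain}. We assume from now on that $\mu,\lambda>\epsilon/d$.

Let $H_u$ be the rounded value of $H(u/M)$. Choose $M$ and the word length so that $\norm{H_u-H(\tau)}\le\epsilon/d$ for $u/M\le\tau\le(u+1)/M$. Then $\norm{U-U_H}\le\epsilon$ by \eqref{eq:duhamel}. By the triangle inequalities in $L^\infty$ and $L^2$, the matrices $H_u$ satisfy \eqref{eq:promise} with $2\mu$ and $2\lambda$ in place of $\mu$ and $\lambda$. We define the parameters \eqref{eq:params} from these doubled values, so that $K=O(Q)$. We also require $M\ge36b^2\Gamma^2/\epsilon$. A value of $M$ polynomial in $Q$, $d$, $1/\epsilon$, and the Lipschitz constant meets both conditions.

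By Lemmas~\ref{lem:clock} and~\ref{lem:circuit}, the operator $B:=\bra yC\ket x$ satisfies
\begin{equation}
\norm{B-U_H}\le2\epsilon+3\epsilon+\epsilon.
\end{equation}
Prepare $x/\norm x$ in the clock modes, run the circuit of Lemma~\ref{lem:circuit}, and undo a preparation of $y/\norm y$. These are known vectors with $K$ entries, so the preparations take $\widetilde O(K)$ gates and no queries. Since $\norm x\norm y\le2$, a rotation of one further qubit makes the encoded block equal to $B/2$.

One round of oblivious amplitude amplification \cite{BCCKS15} uses this circuit or its inverse three times and produces the block $\frac32B-\frac12BB^\dagger B$, which is within $O(\epsilon)$ of $U_H$. If the block of a unitary $\mathcal C$ is within $\delta$ of $U_H$, then $\norm{\mathcal C\ket0\ket\psi-\ket0U_H\ket\psi}^2\le2\delta$ for every state $\ket\psi$. The accuracy is therefore $O(\sqrt\epsilon)$.

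Finally, computing each rotation angle to within $\epsilon$ divided by the total number of rotations adds $O(\epsilon)$ to the error and a polylogarithmic factor to the gate count. In total we use $O(K)=O(Q)$ queries and $\widetilde O(Qn)$ gates.
\end{proof}

\section{Rescaled Fej\'er-kernel algorithm}
\label{sec:rescale}

We now add information about the profile. We recall the rescaling principle in Section~\ref{sec:weight} and derive $L^1$-norm scaling in Section~\ref{sec:l1}.

\subsection{Rescaling with an arbitrary weight}
\label{sec:weight}

Let $w$ be a positive Lipschitz function on $[0,t]$ with integral $1$, and let $f(\tau):=\int_0^\tau\mathrm{d}\tau'\,w(\tau')$. The rescaling principle of \cite{BCSWW20} states that
\begin{equation}
\widetilde H(\varsigma):=\frac{H(f^{-1}(\varsigma))}{w(f^{-1}(\varsigma))},\qquad0\le\varsigma\le1,
\end{equation}
generates the same evolution as $H$. This is the chain rule applied to the Schr\"odinger equation. As in that paper, we assume an oracle $\Ovar$ that computes $f^{-1}$ and an oracle $\Onorm$ that computes $w$. An entry of $\widetilde H$ then costs $O(1)$ queries and one division. The Lipschitz constant of $\widetilde H$ is polynomial in those of $H$ and $w$, in $\max_\tau\norm{H(\tau)}$, and in $1/\min_\tau w(\tau)$.

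Theorem~\ref{thm:l2} applies to $\widetilde H$ with any known numbers
\begin{equation}
\label{eq:weighted}
\mu\ge\max_\tau\frac{\norm{H(\tau)}_{\max}}{w(\tau)},\qquad
\lambda^2\ge\int_0^t\mathrm{d}\tau\,\frac{\norm{H(\tau)}_{1\to2}^2}{w(\tau)}.
\end{equation}
The integral is the second moment that arises in importance sampling. By the Cauchy--Schwarz inequality it is at least $\norm{H}_{1\to2,1}^2$, with equality when $w$ is proportional to the column norm. An inaccurate weight thus affects the leading term of the cost only through a mean-square mismatch.

\subsection{Complexity of the rescaled algorithm}
\label{sec:l1}

The two norms may have different profiles, but a single weight can serve both. Given positive Lipschitz functions $\Lambda_{\max}$ and $\Lambda_2$, define
\begin{equation}
\label{eq:w}
\mu:=\int_0^t\mathrm{d}\tau\,\Lambda_{\max}(\tau),\qquad
\lambda:=\int_0^t\mathrm{d}\tau\,\Lambda_2(\tau),\qquad
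w:=\frac{\Lambda_{\max}}{2\mu}+\frac{\Lambda_2}{2\lambda}.
\end{equation}

\begin{theorem}[Rescaled Fej\'er-kernel algorithm with $L^1$-norm scaling (SM)]
\label{thm:l1}
Let $H(\tau)$, $0\le\tau\le t$, be a $d$-sparse Hamiltonian on $n$ qubits with $\norm{H(\tau)}_{\max}\le\Lambda_{\max}(\tau)$ and $\norm{H(\tau)}_{1\to2}\le\Lambda_2(\tau)$. Define $\mu$, $\lambda$, and $w$ by \eqref{eq:w}, and let $Q=Q(d,\mu,\lambda,\epsilon)$. Then $O(Q)$ queries to $\Oloc$, $\Oval$, $\Ovar$, and $\Onorm$, together with $\widetilde O(Qn)$ further gates, suffice to simulate $H$ with accuracy $\epsilon$.
\end{theorem}
\begin{proof}
We have $\Lambda_{\max}\le2\mu w$ and $\Lambda_2\le2\lambda w$, so \eqref{eq:weighted} holds with $2\mu$ and $2\lambda$. Apply Theorem~\ref{thm:l2} to $\widetilde H$.
\end{proof}

The choice $\Lambda_2=\sqrt d\,\Lambda_{\max}$ uses exactly the information assumed in \cite{BCSWW20}. It gives $O(\kappa(d\mu,\epsilon))$ queries, which also follows by rescaling \cite{CGWZ26}. Better column bounds reduce the leading term by a factor of up to $\sqrt d$. In particular, a bound on the spectral norm may be used for both profiles.

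The same construction works in the LCU model.

\begin{theorem}[Fej\'er-kernel algorithm with $L^1$- and $L^2$-norm scaling (LCU)]
\label{thm:lcu}
Theorems~\ref{thm:l2} and~\ref{thm:l1} hold for $H(\tau)=\sum_{l=1}^L\alpha_l(\tau)H_l$ with $d$, $\norm{H(\tau)}_{\max}$, and $\norm{H(\tau)}_{1\to2}$ replaced by $L$, $\norm{\alpha(\tau)}_\infty$, and $\norm{\alpha(\tau)}_2$, respectively. The queries to $\Oloc$ and $\Oval$ become queries to $\Ocoeff$, and the gate count becomes $\widetilde O(QLg_c)$.
\end{theorem}
\begin{proof}
Sample and round the coefficient vector to within $\epsilon/L$ in the Euclidean norm, obtaining $\alpha_{u,l}$, and take
\begin{equation}
J:=\frac1{\sqrt L}\sum_l\ket l\otimes I,\qquad
A_u:=\frac L\Gamma\sum_l\alpha_{u,l}\ket l\bra l\otimes H_l,\qquad
\Sigma_u:=\textsc{Select}.
\end{equation}
Then $|A_u|$ is diagonal, commutes with $\Sigma_u$, and is computed by $\Ocoeff$. We have $\norm{A_uJ}=\sqrt L\norm{\alpha_u}_2/\Gamma$, and \eqref{eq:lift} holds with $L$ in place of $d$. The inequalities $\norm{H}\le\sqrt L\norm{\alpha}_2\le L\norm{\alpha}_\infty$ take the place of \eqref{eq:chain}. The proofs use no other property of the input. The system is now acted on only by \textsc{Select}, which is called $O(1)$ times per round.
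\end{proof}

\section{Lower bounds}
\label{sec:lower}

We now show that both SM algorithms are optimal. A single family of hard instances covers the two cases.

\begin{theorem}[Lower bound from hidden pulses]
\label{thm:lower}
Let $d\ge2$, $0<\mu\le\Lambda\le\sqrt d\,\mu$, and $0<\gamma\le1$. Put $T:=\gamma\Lambda^2/\mu$ and $c_0:=1/(108\pi)$, and suppose that $\epsilon\le c_0\min\{1,T\}$. Consider the continuously differentiable $d$-sparse Hamiltonians on $[0,1]$ that satisfy $\norm{H}_{\max,\infty}\le\mu$ and $\norm{H}_{1\to2,\infty}\le\Lambda$ and that vanish outside a set of measure at most $\gamma$. Simulating this class with accuracy $\epsilon$ requires $\Omega\big(Q(d,\mu,\sqrt\gamma\Lambda,\epsilon)\big)$ queries.
\end{theorem}

For $\gamma=1$, a bound of this order is due to \cite{BRSL26}, and a bound in terms of the integrated max-norm is given in \cite{ZPGL26}. The new case is $\gamma<1$. As in \cite{BCCKS14,LC17b,Low19}, we make the evolution compute a parity.

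\subsection{Parity of searches with small bias}

We need an XOR lemma for search with explicit dependence on the bias. General XOR lemmas are proved in \cite{She12,LR13}. We give a direct proof of the form we need, following Aaronson's use of higher derivatives \cite{Aar05}. It relies on V.~A.~Markov's inequality \cite{Riv90}: if a real polynomial of degree at most $\Delta$ is bounded by $1$ on $[-1,1]$, then its $k$th derivative is bounded there by $\Delta^{2k}/(2k-1)!!$.

\begin{lemma}[Degree of a parity of searches]
\label{lem:xor}
Let $P$ be a real multilinear polynomial of degree $\Delta$ in $k$ blocks of $m$ Boolean variables, with $|P(x)|\le1$ for all Boolean $x$. Let $\sigma>0$. Suppose that $(-1)^{|x|}P(x)\ge\sigma^k/2$ whenever every block of $x$ has Hamming weight at most $1$. Then
\begin{equation}
\Delta\ge\max\Big\{k,\ \frac{k\sqrt{m\sigma}}{\sqrt2\,e}\Big\}.
\end{equation}
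\end{lemma}
\begin{proof}
Replace every variable in block $l$ by $s_l$ to obtain a polynomial $q(s_1,\dots,s_k)$. This is the mean of $P$ over independent bits with the given biases, so $|q|\le1$ on $[0,1]^k$. Let $\widehat q$ be its coefficient of $s_1\cdots s_k$.

There are $m^k$ sets $I$ containing one variable from each block, and $\widehat q$ is the sum of the corresponding coefficients of $P$. By M\"obius inversion, the coefficient for $I$ is $\sum_{I'\subseteq I}(-1)^{k-|I'|}P(1_{I'})$, where $1_{I'}$ is the indicator string of $I'$. The hypothesis applies to every term, so
\begin{equation}
\label{eq:coeff}
(-1)^k\,\widehat q\ge m^k2^k\sigma^k/2.
\end{equation}
In particular, $\Delta\ge k$.

Let $q_k$ be the homogeneous part of $q$ of degree $k$. For $v\in\{0,1\}^k$, the polynomial $s\mapsto q(sv)$ is bounded by $1$ on $[0,1]$, and its coefficient of $s^k$ is $q_k(v)$. Markov's inequality, rescaled to $[0,1]$, gives
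\begin{equation}
|q_k(v)|\le\frac{2^k\Delta^{2k}}{k!\,(2k-1)!!}=\frac{(2\Delta)^{2k}}{(2k)!}\le\Big(\frac{e\Delta}k\Big)^{2k}.
\end{equation}
The alternating sum $\sum_v(-1)^{k-|v|}q_k(v)$ removes every monomial that omits a variable, so it equals $\widehat q$. Hence $|\widehat q|\le2^k(e\Delta/k)^{2k}$. Comparing this with \eqref{eq:coeff} proves the second bound.
\end{proof}

\subsection{Hamiltonians with hidden pulses}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Set
\begin{equation}
B:=\min\Big\{\Big\lfloor\frac d2\Big\rfloor,\Big\lfloor\frac{\Lambda^2}{\mu^2}\Big\rfloor\Big\},\quad
m_1:=\Big\lceil\frac2\gamma\Big\rceil,\quad
m_2:=\Big\lfloor\frac{\lfloor d/2\rfloor}B\Big\rfloor,\quad
T_0:=\frac{B\mu}{3\pi m_1}.
\end{equation}
Then $\Lambda^2/(3\mu^2)\le B\le\Lambda^2/\mu^2$, $m_1\le3/\gamma$, and $d/6\le Bm_2\le d/2$. It follows that
\begin{equation}
\label{eq:T0}
\frac T{27\pi}\le T_0\le T,\qquad m_1m_2T_0\ge\frac{d\mu}{18\pi}.
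\end{equation}
Let $k$ be the largest positive integer with $\min\{1,T_0/k\}^k\ge4\epsilon$. It exists because $4\epsilon\le\min\{1,T_0\}$. Put
\begin{equation}
\sigma:=\min\{1,T_0/k\},\qquad\theta:=\arcsin\sigma,\qquad\eta:=2km_1\theta/B.
\end{equation}
Since $\theta\le\pi T_0/(2k)$, we have $\eta\le\mu/3$.

\emph{The instance.} The basis states are $\ket{l,v,j}$, with a layer $0\le l\le k$, a group $v\in\mathbb Z_{m_2}$, and $1\le j\le B$. We add isolated states to fill out a register of qubits and call one of them $\ket\perp$. Divide $[0,1]$ into $k$ equal windows labeled $l=1,\dots,k$, and divide each window into $m_1$ equal slots labeled $s=0,\dots,m_1-1$. The input is a string of bits $x_{l,s,v}$, and block $x_l$ consists of the $m_1m_2$ bits with a given $l$. During slot $s$ of window $l$, let
\begin{equation}
H(\tau):=i\eta\sin^2(\pi km_1\tau)\sum_{v\in\mathbb Z_{m_2}}\big(\delta_{s,0}\delta_{v,0}-2x_{l,s,v}\big)\,\ket l\bra{l-1}\otimes X^v\otimes E+\mathrm{h.c.},
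\end{equation}
where $X$ is the cyclic shift on $\mathbb Z_{m_2}$ and $E$ is the $B\times B$ all-ones matrix. This Hamiltonian is continuously differentiable. The location oracle lists the two adjacent layers, which contain at most $2Bm_2\le d$ states, and it does not depend on $x$.

Suppose that every block has weight at most $1$. Then $H$ is nonzero in at most two slots of each window, so its support has measure at most $2/m_1\le\gamma$. At any time at most two values of $v$ contribute, so the entries are at most $2\eta\le\mu$ and the column norms are at most $\eta\sqrt{5B}\le\Lambda$. Thus $H$ belongs to the class.

\emph{The evolution.} Let $\ket{\bar l}$ be the uniform superposition over layer $l$. These states span an invariant subspace. On this subspace, throughout window $l$, the Hamiltonian is a real multiple of $i\ket{\bar l}\bra{\overline{l-1}}+\mathrm{h.c.}$ The integral of that multiple over the window is
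\begin{equation}
\frac{\eta B}{2km_1}\big(1-2|x_l|\big)=(-1)^{|x_l|}\theta.
\end{equation}
Amplitude can pass from layer $0$ to layer $k$ only by advancing in every window. Hence $\bra{\bar k}U_H\ket{\bar0}=(-1)^{|x|}\sigma^k$.

Run a simulator on $(\ket\perp+\ket{\bar0})/\sqrt2$, and let $P(x)$ be the expectation of $\ket\perp\bra{\bar k}+\ket{\bar k}\bra\perp$ in its output. The ideal value is $(-1)^{|x|}\sigma^k$. Thus $(-1)^{|x|}P(x)\ge\sigma^k-2\epsilon\ge\sigma^k/2$ whenever every block has weight at most $1$. The oracles are defined for every $x$, so $|P(x)|\le1$ for every $x$. The answer to each query depends on at most one bit of $x$. By the polynomial method \cite{BBCMW01}, $P$ is a multilinear polynomial whose degree is at most twice the number of queries. Lemma~\ref{lem:xor} now shows that this number is
\begin{equation}
\label{eq:lb}
\Omega\big(k+k\sqrt{m_1m_2\sigma}\big).
\end{equation}

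\emph{The parameters.} The maximality of $k$ gives $k+1>T_0$ and $(T_0/(k+1))^{k+1}<4\epsilon$. Hence $3(k+1)$ meets both conditions in the definition of $\kappa(T_0,\epsilon)$. By \eqref{eq:kappa} and \eqref{eq:T0}, we conclude that $k=\Omega(\kappa(T,\epsilon))$. We also have $k\sigma=\min\{k,T_0\}\ge T_0/2$, so \eqref{eq:T0} gives $k^2m_1m_2\sigma\ge kd\mu/(36\pi)$. Substituting into \eqref{eq:lb} yields $\Omega(\kappa+\sqrt{d\mu\kappa})$ with $\kappa=\kappa(T,\epsilon)$.
\end{proof}

\subsection{Optimality and the need for a profile}

\begin{corollary}[Optimality of $L^1$- and $L^2$-norm scaling (SM)]
\label{cor:optimal}
Let $d\ge2$, $\lambda\le\sqrt d\,\mu$, and $\epsilon\le c_0\min\{1,\lambda^2/\mu\}$.
\begin{enumerate}
\item The query bound of Theorem~\ref{thm:l2} is optimal, even if an oracle for the exact value of $\norm{H(\tau)}_{\max}$ is also provided.
\item If in addition $\mu\le\lambda$, the query bound of Theorem~\ref{thm:l1} is optimal as a function of $d$, $\mu$, $\lambda$, and $\epsilon$. The lower bound holds for the profiles $\Lambda_{\max}=\mu w$ and $\Lambda_2=\lambda w$, for every weight $w$.
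\end{enumerate}
\end{corollary}
\begin{proof}
For the first statement, apply Theorem~\ref{thm:lower} with $\Lambda=\sqrt d\,\mu$ and $\gamma=\lambda^2/(d\mu^2)$. Then $m_2=1$, so at each time the whole matrix $H(\tau)$ depends on a single bit. A query to its norm is therefore covered by the same degree bound.

For the second statement, let $\widetilde H$ range over the hard instances with $\Lambda=\lambda$ and $\gamma=1$, and set $H(\tau):=w(\tau)\widetilde H(f(\tau))$. This Hamiltonian obeys the given profiles and has the same evolution as $\widetilde H$. Each of its entries depends on at most one bit, and $\Ovar$ and $\Onorm$ depend on none.
\end{proof}

By \eqref{eq:chain}, the profiles in Theorem~\ref{thm:l1} can always be lowered so that $\mu\le\lambda\le\sqrt d\,\mu$. The next result describes what a bound on an integrated norm is worth when no profile is given.

\begin{corollary}[Integrated norms without a profile]
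\label{cor:lq}
Let $d\ge2$, $d\nu\ge1$, and $\epsilon\le c_0$, and suppose that only $\Oloc$ and $\Oval$ are available.
\begin{enumerate}
\item Under the promises $\norm{H}_{\max,1}\le\nu$ and $t\norm{H}_{\max,\infty}\le\mu$, where $\nu\le\mu$, the query complexity is $\Theta(\sqrt{d\mu\kappa}+\kappa)$ with $\kappa=\kappa(d\nu,\epsilon)$. For fixed $\epsilon$, this is $\Theta(d\sqrt{\mu\nu})$.
\item Fix $1<q\le2$. Under the single promise $t^{1-1/q}\norm{H}_{\max,q}\le\nu$, the query complexity is
\begin{equation}
\label{eq:lq}
\Theta\Big(\big((d\nu)^q/\epsilon\big)^{\frac1{2q-2}}\Big).
\end{equation}
For $q=1$, no finite number of queries suffices.
\end{enumerate}
\end{corollary}
\begin{proof}
We may take $t=1$. In the first statement, $\norm{H}_{1\to2,2}^2\le d\mu\nu$, so Theorem~\ref{thm:l2} applies with $\lambda^2/\mu=d\nu$. The lower bound is Theorem~\ref{thm:lower} with $\Lambda=\sqrt d\,\mu$ and $\gamma=\nu/\mu$. Letting $\mu\to\infty$ also proves the claim for $q=1$.

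For the upper bound in \eqref{eq:lq}, define $\mu$ by $d\nu^q\mu^{1-q}=\epsilon/2$. Let $G$ be obtained from $H$ by reducing every entry of modulus above $\mu$ to modulus $\mu$, keeping its phase. Then $G$ is Hermitian and Lipschitz, its entries cost $O(1)$ queries, and
\begin{equation}
\norm{H(\tau)-G(\tau)}\le d\mu^{1-q}\norm{H(\tau)}_{\max}^q,\qquad
\norm{G(\tau)}_{1\to2}^2\le d\mu^{2-q}\norm{H(\tau)}_{\max}^q.
\end{equation}
The first inequality gives $\norm{U_H-U_G}\le\epsilon/2$. The second lets us apply Theorem~\ref{thm:l2} to $G$ with $\lambda^2/\mu=\epsilon/2$. Since $\kappa(\epsilon/2,\epsilon/2)=1$, the cost is $O(\sqrt{d\mu}+1)$, which has the order \eqref{eq:lq}.

For the lower bound, define $\mu$ by $d\nu^q\mu^{1-q}=\epsilon/c_0$, so that $\mu\ge\nu$. Take $\Lambda=\sqrt d\,\mu$ and $\gamma=(\nu/\mu)^q$ in Theorem~\ref{thm:lower}. Every Hamiltonian in that class satisfies the promise, and $T=\epsilon/c_0$. The theorem gives $\Omega(\sqrt{d\mu})$, which again has the order \eqref{eq:lq}.
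\end{proof}

Thus, without a profile, the best cost at fixed accuracy is the geometric mean of the $L^1$ cost $d\nu$ and the $L^\infty$ cost $d\mu$. The exponent of $\nu$ in \eqref{eq:lq} exceeds $1$ for $q<2$ and equals $1$ for $q=2$. Since $t^{1-1/q}\norm{H}_{\max,q}$ is nondecreasing in $q$, a cost linear in the $L^q$ norm is possible at fixed accuracy exactly when $q\ge2$. In particular, the oracle $\Ovar$ of \cite{BCSWW20} cannot be dropped.

\section{Application to scattering at unknown times}
\label{sec:scatter}

Semiclassical scattering was proposed in \cite{BCSWW20} as a use of $L^1$-norm scaling, because the interaction is strong only during a short collision. Rescaling requires the time of that collision to be known. Theorem~\ref{thm:l2} does not, and it can even treat a superposition of trajectories with different collision times.

\begin{corollary}[Block-diagonal Hamiltonians]
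\label{cor:blocks}
Suppose that $H(\tau)=\bigoplus_\xi H^{(\xi)}(\tau)$ with respect to a fixed partition of the computational basis, which need not be known. Then Theorem~\ref{thm:l2} holds with the weaker condition $\lambda\ge\sqrt t\,\max_\xi\lVert H^{(\xi)}\rVert_{1\to2,2}$.
\end{corollary}
\begin{proof}
Every function of $A_u$ has the form $D+A_uD'$, where $D$ and $D'$ are functions of $|A_u|$ and hence diagonal. An off-diagonal entry of $Z_u(z)$ can therefore be nonzero only where $H_u$ is nonzero, so $\Phi(z)$ is block diagonal. If $\Pi$ projects onto block $\xi$, then $\norm{A_uJ\Pi}=\sqrt d\,\lVert H_u^{(\xi)}\rVert_{1\to2}/\Gamma$, and the proof of Lemma~\ref{lem:growth} applies to each block. The only other uses of the promise involving $\lambda$ are the identity case and the sampling step in the proof of Theorem~\ref{thm:l2}. Both apply block by block.
\end{proof}

As an example, let $\xi$ label a classical trajectory. Suppose the internal Hamiltonian is diagonal with efficiently computable entries, and the coupling $V^{(\xi)}(\tau)$ is $d$-sparse with
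\begin{equation}
\big\lVert V^{(\xi)}(\tau)\big\rVert_{1\to2}\le\frac{V_0}{\sqrt{1+(\tau-\tau_\xi)^2/t_c^2}}.
\end{equation}
Here $t_c$ is the duration of the collision and $\tau_\xi$ is its unknown time. This bound describes an interaction that decays at least as the inverse distance along a straight path. Passing to the interaction picture \cite{LW18} multiplies each entry by a computable phase, so it changes neither the sparsity nor the two norms.

Corollary~\ref{cor:blocks} applies with $\mu=V_0t$ and $\lambda^2=\pi V_0^2\,t\,t_c$. For fixed accuracy and $1/V_0\le t_c\le t$, the number of queries is
\begin{equation}
O\big(\sqrt d\,V_0\sqrt{t\,t_c}\big),
\end{equation}
whereas \eqref{eq:brsl} gives $O(\sqrt d\,V_0t)$. If the times $\tau_\xi$ are spread over the whole interval, the norm of the full Hamiltonian can be of order $V_0$ at every instant. In that case, rescaling by its profile would give no saving at all.

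\section{Discussion}
\label{sec:discussion}

We have determined the query complexity of simulating a sparse time-dependent Hamiltonian in terms of its sparsity, its entry and column norms, and the accuracy. With known profiles, the answer is the time-independent bound of \cite{BRSL26} evaluated at the $L^1$ norms, so time dependence costs only a constant factor. With unknown profiles, the leading term is governed by the $L^2$ norm. The difference between the two cases is the cost of searching for the times at which the Hamiltonian acts.

These optimality statements have limits. They concern queries in the SM model, and we make no such claim for gate counts or for the LCU model. They assume $\epsilon\le c_0\min\{1,\lambda^2/\mu\}$. When $\lambda^2/\mu$ is much smaller than $\epsilon$, it is better to clip the largest entries first, as in Corollary~\ref{cor:lq}. The constants in Lemma~\ref{lem:clock} are large and have not been optimized, so the algorithm as analyzed is not a near-term alternative to sampling methods such as continuous qDRIFT \cite{BCSWW20}.

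Our hard instances contain short, steep pulses. A strong bound on the derivative of $H$ rules these out, and it would be useful to know the optimal cost of an unknown profile as a function of smoothness. Also, Corollary~\ref{cor:optimal} uses proportional profiles. For a particular pair of profiles with very different shapes, the precision terms of Theorem~\ref{thm:l1} might admit a further improvement.

Finally, the Fej\'er encoding uses only the moment bounds \eqref{eq:lift} and cheap access to the polar decomposition of the lifted matrix. It would be interesting to find a similar encoding for dissipative generators and to see whether it gives sharp bounds for sparse Lindbladians and linear differential equations.

\appendix
\section{Implementing the ordered product of rotations}
\label{app:dyadic}

Each round in Lemma~\ref{lem:circuit} contains a product of $M$ rotations. Chen, Gao, Ji, Li, Wang, and Zhou \cite{CGJ26} showed that such products have a short dyadic factorization. We include a proof of the form used here.

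Fix $c$, and ignore for now the condition on the ancilla. Let $R(\vartheta)$ rotate clock mode $c$ toward time mode $0$ by the angle $\vartheta$. We claim that, for every $h\ge0$,
\begin{equation}
G_{c,2^h-1}\cdots G_{c,0}=D_h\,R(\theta_h)\,D_h',
\end{equation}
where $D_h$ and $D_h'$ fix the clock modes and act on the $h$-bit time label as products of $h$ controlled single-qubit rotations. For $h=0$, this holds with $\theta_0=\theta$.

For the inductive step, split $2^{h+1}$ time modes into two halves according to the leading bit, and factor the product for each half. The factors $D_h$ and $D_h'$ of one half commute with all three factors of the other half, because they act on disjoint sets of modes. The full product is therefore
\begin{equation}
(I\otimes D_h)\,R^{(1)}R^{(0)}\,(I\otimes D_h'),
\end{equation}
where $R^{(v)}$ rotates clock mode $c$ toward the time mode with label $v0\cdots0$ by the angle $\theta_h$. The middle product is a rotation of a three-dimensional real space. Its Euler decomposition has the form $D\,R(\theta_{h+1})\,D'$, where $D$ and $D'$ rotate the plane spanned by the time modes $00\cdots0$ and $10\cdots0$. Each of these is a rotation of the leading bit, controlled on the lower $h$ bits being zero. Setting $D_{h+1}:=(I\otimes D_h)D$ and $D_{h+1}':=D'(I\otimes D_h')$ completes the induction.

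We store a mode as one qubit that distinguishes clock modes from time modes, together with a binary label. For $M=2^h$, the factorization has $2h+1$ factors, whose angles are computed classically and do not depend on $c$. Each factor takes $O(\log(KM))$ gates. Testing whether the ancilla is zero, and erasing the result afterward, takes $O(n+\log K)$ gates in the SM model and $O(\log(LK))$ gates in the LCU model. The rotations in one round therefore cost $O(n+\log^2(KM))$ gates in the SM model, and a polylogarithmic number of gates in the LCU model.

\end{document}
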